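\documentclass[letterpaper, DIV=10]{scrartcl}

\usepackage{amssymb, amsthm, mathtools, cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}\,}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}
\title{\raggedright The Localized Phase of the Ultrametric Ensemble via Diagonal Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We give an elementary proof of the theorems of von Soosten and Warzel on Poisson statistics and eigenfunction localization in the ultrametric ensemble, valid in the whole regime $c>0$. The known proof controls the resolvent along Dyson Brownian motion. We observe instead that, at a fixed real energy, the matrix is with high probability diagonally dominant in the eigenbasis of a block truncation. A single inequality then shows that the truncation leaves the number of eigenvalues below this energy unchanged, and that the nearby eigenfunctions have small $\ell^1$-norm. The other inputs are the classical bounds of Wegner and Minami, whose short proofs are included. The argument also covers the Rosenzweig-Porter model.
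\bigskip

\section{Introduction}
Random matrices whose entries decay like a power of the distance from the diagonal are expected to undergo an Anderson transition as the power varies~\cite{MFDQS}. Fyodorov, Ossipov and Rodriguez~\cite{FOR} proposed a hierarchical version of this model, the ultrametric ensemble, and predicted its critical point. Von Soosten and Warzel~\cite{vSW} proved localization and Poisson statistics all the way to that point. The purpose of this article is to derive their results from a few lines of linear algebra.

Let $N=2^n$ and $B_n=\{1,\dots,N\}$. For $0\le r\le n$, let $\cP_r$ be the partition of $B_n$ into consecutive blocks of length $2^r$. We write $B_r(x)$ for the block containing $x$ and $d(x,y)$ for the least $r$ with $y\in B_r(x)$. Let $\Phi_{n,0},\dots,\Phi_{n,n}$ be independent real symmetric matrices whose entries on and above the diagonal are independent centered Gaussians with
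\[\ee \langle\delta_x,\Phi_{n,r}\delta_y\rangle^2=2^{-r}(1+\delta_{xy})\,1_{d(x,y)\le r},\]
where $\{\delta_x\}$ is the standard basis. The ultrametric ensemble is
\begin{equation}\label{eq:H}
H_n=\frac1{Z_n}\sum_{r=0}^n 2^{-\frac{1+c}{2}r}\,\Phi_{n,r},\qquad Z_n^2=\sum_{r=0}^n2^{-(1+c)r}(1+2^{-r}).
\end{equation}
With this normalization, the variances in each row add up to one. We assume $c>0$ throughout, so that $1\le Z_n\le\sup_k Z_k<\infty$.

The density of states $\nu$ is the weak limit of the measures $\nu_n(f)=N^{-1}\ee\tr f(H_n)$.\footnote{The definition in~\cite{vSW} omits the expectation, which gives the same measure. Indeed, for Lipschitz $f$ the Gaussian Poincar\'e inequality bounds the variance of $N^{-1}\tr f(H_n)$ by $\oh(2^{-n})$, so the Borel-Cantelli lemma applies.} We will see that this limit exists and has a bounded density, denoted by $\nu(E)$. The first theorem is Theorem~1.1 of~\cite{vSW}.

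\begin{theorem}[Poisson statistics]\label{thm:poisson}
For every $c>0$ and every Lebesgue point $E$ of $\nu$, the point processes
\[\mu_n(f)=\sum_{\lambda\in\sigma(H_n)}f(2^n(\lambda-E))\]
converge in distribution to the Poisson process of intensity $\nu(E)$.
\end{theorem}

The second is Theorem~1.2 of~\cite{vSW}. It concerns the correlator
\[Q_n(x,y;W)=\sum_{\lambda\in\sigma(H_n)\cap W}|\psi_\lambda(x)\psi_\lambda(y)|\]
of the $\ell^2$-normalized eigenfunctions $\psi_\lambda$.

\begin{theorem}[Eigenfunction localization]\label{thm:loc}
For every $c>0$ there are $w,\mu,\kappa>0$, $C<\infty$ and integers $m_n$ with $n-m_n\to\infty$ such that
\begin{equation}\label{eq:loc}
\pp\Bigg(\sum_{y\in B_n\setminus B_{m_n}(x)}Q_n(x,y;W)>2^{-\mu n}\Bigg)\le C\,2^{-\kappa n}
\end{equation}
for all $x\in B_n$ and $E\in\rr$, where $W=[E-2^{-(1-w)n},E+2^{-(1-w)n}]$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:poisson} and~\ref{sec:loc}. A supplement, Proposition~\ref{prop:blocks}, shows that any $w<c/4$ is admissible and that, with high probability, each eigenfunction in the window is concentrated on a single block. The parameters in~\cite[Sec.~6]{vSW} require $w<c/8$.

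The proof in~\cite{vSW}, surveyed in~\cite{vSWsurvey}, adds the layers $\Phi_{n,r}$ one at a time by Dyson Brownian motion. It derives a stochastic differential equation for the resolvent and bounds its drift and martingale parts below the scale of the level spacing. A further theorem converts Green function bounds into bounds for $Q_n$. None of these steps is needed here. In particular, we neither use nor reprove the resolvent estimates of~\cite[Sec.~2]{vSW}.

From~\cite{vSW} we keep the idea of discarding the layers $r>(1-\epsilon)n$, and the telescoping sum that identifies the intensity. Obtaining a Poisson limit from independent blocks is the method of Minami~\cite{Minami}, which Kritchevski~\cite{Kritchevski} brought to hierarchical operators. Germinet and Klopp~\cite{GK} compare individual eigenvalues with those of such blocks, with exponential localization as an input. Our comparison is a variant of Gershgorin's argument~\cite[Sec.~6.1]{HJ}. Its hypothesis is a smallness condition of the kind familiar from Anderson's locator expansion~\cite{Anderson} and Levitov's counting of resonances~\cite{Levitov}. The contribution of this article is the observation that this crude condition, imposed once and in the right basis, suffices for every $c>0$.

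For the delocalized side of the transition, which we do not discuss, see~\cite{vSW,vSWdeloc}. Recent work on related models includes Poisson statistics for one-dimensional band matrices~\cite{FZ}, localization lengths of power-law band matrices~\cite{FYY}, and local laws above the level spacing for Wigner perturbations of arbitrary matrices~\cite{CEH}.

As in~\cite{vSW}, the method also applies to the Rosenzweig-Porter model~\cite{RP}
\[H=V+\sqrt t\,\Phi_{n,n},\]
where $V$ is diagonal, independent of $\Phi_{n,n}$, and has independent entries with a common bounded density $\varrho$. Appendix~\ref{sec:RP} recovers Theorem~1.5 of~\cite{vSW}.

\begin{theorem}[Rosenzweig-Porter model]\label{thm:RP}
Let $c>0$ and $0\le t\le N^{-(1+c)}$.
\begin{enumerate}
\item At every Lebesgue point $E$ of $\varrho$, the points $N(\lambda-E)$, $\lambda\in\sigma(H)$, converge in distribution to the Poisson process of intensity $\varrho(E)$.
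\item For suitable $w,\mu,\kappa>0$ and $C<\infty$, the correlator of $H$ satisfies~\eqref{eq:loc} with $m_n=0$, that is, with the sum taken over all $y\ne x$.
\end{enumerate}
\end{theorem}

\section{Local Stability under Gaussian Perturbations}\label{sec:stab}
All three theorems rest on one statement about a sum $A+X$ of real symmetric $N\times N$ random matrices. We assume that
\begin{equation}\label{eq:A}
A=A_0+V,
\end{equation}
where $V$ is diagonal, is independent of $A_0$, and has independent entries with densities bounded by $K$. The perturbation $X$ is a centered Gaussian matrix, independent of $(A_0,V)$, such that for some $\gamma>0$
\begin{equation}\label{eq:X}
\var\langle u,Xv\rangle\le 2N^{-2-\gamma}\qquad\text{for all unit vectors }u,v\in\rr^N.
\end{equation}
Let $e_1,\dots,e_N$ be the eigenvalues of $A$ and $\phi_1,\dots,\phi_N$ corresponding orthonormal eigenvectors.

\begin{theorem}\label{thm:stab}
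Let $0<\theta<\gamma/4$ and $E\in\rr$. With probability at least $1-CN^{-\theta}$, where $C$ depends only on $K$, $\gamma$ and $\theta$, both of the following hold.
\begin{enumerate}
\item Neither $A$ nor $A+X$ has the eigenvalue $E$, and they have equally many eigenvalues below $E$.
\item Whenever $(A+X)\psi=\lambda\psi$ with $\|\psi\|_2=1$,
\[\sum_j|\langle\phi_j,\psi\rangle|\le 2N^{1+2\theta}|\lambda-E|.\]
\end{enumerate}
\end{theorem}

The operator norm of $X$ can be of order $N^{-(1+\gamma)/2}$, which for small $\gamma$ is far above the level spacing $N^{-1}$. However, the individual matrix elements $\langle\phi_j,X\phi_k\rangle$ are only of order $N^{-1-\gamma/2}$, while $\sum_j|e_j-E|^{-1}$ is not much larger than $N$. The product of these two quantities is small for every $\gamma>0$, and this is all that the proof in Section~\ref{sec:proofstab} requires.

\section{Averaging over the Potential}
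We write $\cN_A(I)=\tr 1_I(A)$ for the number of eigenvalues of $A$ in $I$. The following lemma collects spectral averaging~\cite{SimonWolff} and the estimates of Wegner~\cite{Wegner} and Minami~\cite{Minami}. The proofs are known. The one given for the third bound is due to Combes, Germinet and Klein~\cite{CGK}.

\begin{lemma}\label{lem:avg}
If $A$ is of the form~\eqref{eq:A}, then for all sites $x$ and bounded intervals $I$,
\begin{align}
\ee\langle\delta_x,1_I(A)\delta_x\rangle&\le K|I|,\label{eq:avg}\\
\ee\cN_A(I)&\le KN|I|,\label{eq:wegner}\\
\ee\big[\cN_A(I)(\cN_A(I)-1)\big]&\le(KN|I|)^2.\label{eq:minami}
\end{align}
\end{lemma}
\begin{proof}
Let $p_x(I)=\langle\delta_x,1_I(A)\delta_x\rangle$, and let $\mathbb{E}_x$ denote the average over $V(x)$ alone. For $\im z>0$, the Schur complement formula gives $\langle\delta_x,(A-z)^{-1}\delta_x\rangle=(V(x)-\zeta)^{-1}$, where $\zeta$ does not depend on $V(x)$ and $\im\zeta>0$. Hence $\mathbb{E}_x\im\langle\delta_x,(A-z)^{-1}\delta_x\rangle\le\pi K$, and Stieltjes inversion yields $\mathbb{E}_x\,p_x(I)\le K|I|$. This proves~\eqref{eq:avg}, and summing over $x$ proves~\eqref{eq:wegner}.

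Let $A^{(x)}$ be the matrix $A$ with $V(x)$ replaced by an independent copy. Rank-one interlacing gives $\cN_A(I)-1\le\cN_{A^{(x)}}(I)$, and the right side does not depend on $V(x)$. The left side of~\eqref{eq:minami} is therefore
\[\sum_x\ee\big[p_x(I)(\cN_A(I)-1)\big]\le K|I|\sum_x\ee\cN_{A^{(x)}}(I)\le(KN|I|)^2.\qedhere\]
\end{proof}

The lemma applies equally to $A+X$. Adding~\eqref{eq:wegner} and~\eqref{eq:minami} gives
\begin{equation}\label{eq:second}
\big(\ee\cN_A(I)^2\big)^{1/2}\le1+KN|I|.
\end{equation}
Applying~\eqref{eq:minami} to ever finer partitions of a bounded interval shows that the spectrum is almost surely simple, so eigenvectors are determined up to sign.

\section{Proof of Stability}\label{sec:proofstab}
Set
\[T=\sum_j\frac1{|e_j-E|},\qquad\omega=\max_{j,k}|\langle\phi_j,X\phi_k\rangle|.\]
The heart of the paper is the following deterministic fact.

\begin{lemma}\label{lem:dom}
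Suppose that $T<\infty$ and $\omega T\le1/2$. If $0\le s\le1$ and $(A+sX)\psi=\lambda\psi$ with $\|\psi\|_2=1$, then
\[1\le\sum_j|\langle\phi_j,\psi\rangle|\le2T|\lambda-E|.\]
\end{lemma}
\begin{proof}
Put $a_j=\langle\phi_j,\psi\rangle$, so that $|a_j|\le1\le\|a\|_1$. The eigenvalue equation reads $(\lambda-e_j)a_j=s\sum_k\langle\phi_j,X\phi_k\rangle a_k$, whence
\begin{equation}\label{eq:row}
|e_j-\lambda|\,|a_j|\le\omega\|a\|_1.
\end{equation}
It follows that $|e_j-E|\,|a_j|\le|\lambda-E|+\omega\|a\|_1$. Dividing by $|e_j-E|$ and summing over $j$ gives $\|a\|_1\le T|\lambda-E|+\frac12\|a\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We bound $T$ through a fractional moment, in the manner of~\cite{AM}. With $q=(1+\theta)/(1+2\theta)<1$, subadditivity and~\eqref{eq:wegner} give
\[\ee T^q\le\ee\sum_j|e_j-E|^{-q}\le N+KN\int_{-1}^1|u|^{-q}\,du\le CN.\]
By Markov's inequality,
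\begin{equation}\label{eq:T}
\pp\big(T>N^{1+2\theta}\big)\le CN^{-\theta}.
\end{equation}
Conditionally on $A$, each $\langle\phi_j,X\phi_k\rangle$ is a centered Gaussian obeying~\eqref{eq:X}, so
\begin{equation}\label{eq:omega}
\pp(\omega>\tau)\le2N^2\exp\big(-\tau^2N^{2+\gamma}/4\big)
\end{equation}
for all $\tau>0$. For $\tau=\frac12N^{-1-2\theta}$ this is at most $CN^{-\theta}$, because $\gamma>4\theta$.

Outside these two exceptional events, Lemma~\ref{lem:dom} applies, and the case $s=1$ is the second assertion. The lemma also shows that $E$ is not an eigenvalue of $A+sX$ for any $s\in[0,1]$. Since the ordered eigenvalues are continuous in $s$, none of them crosses $E$. This is the first assertion.
\end{proof}

\section{Proof of Poisson Statistics}\label{sec:poisson}
For $0\le m\le n$, consider the truncation
\[H_{n,m}=\frac1{Z_n}\sum_{r=0}^m2^{-\frac{1+c}2r}\,\Phi_{n,r}.\]
It is the direct sum, over the blocks of $\cP_m$, of $2^{n-m}$ independent copies of $(Z_m/Z_n)H_m$. The matrix $H_{n,m}$ and each of its blocks are of the form~\eqref{eq:A}, with the potential supplied by $Z_n^{-1}\Phi_{n,0}$ and with $K=\sup_kZ_k$. For unit vectors $u,v$,
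\[\var\langle u,\Phi_{n,r}v\rangle=2^{-r}\sum_{B\in\cP_r}\Big(\|1_Bu\|_2^2\,\|1_Bv\|_2^2+\langle1_Bu,1_Bv\rangle^2\Big)\le2^{1-r},\]
and therefore
\begin{equation}\label{eq:tail}
\var\langle u,(H_n-H_{n,m})v\rangle\le2\sum_{r>m}2^{-(2+c)r}\le2^{-(2+c)m}.
\end{equation}
From now on we fix
\begin{equation}\label{eq:param}
\theta=\frac{c}{24(2+c)},\qquad m_n=\lceil(1-12\theta)n\rceil.
\end{equation}
Then $n-m_n\to\infty$ and $(2+c)(1-12\theta)=2+c/2$. Thus, whenever $m_n\le m\le n$, Theorem~\ref{thm:stab} applies to $A=H_{n,m}$ and $X=H_n-H_{n,m}$ with $\gamma=c/2$. Using it at both endpoints of a bounded interval $J$, we obtain
\begin{equation}\label{eq:count}
\pp\big(\cN_{H_n}(J)\ne\cN_{H_{n,m}}(J)\big)\le CN^{-\theta}.
\end{equation}
Let $\nu_{n,m}(J)=N^{-1}\ee\cN_{H_{n,m}}(J)$. The Cauchy-Schwarz inequality, \eqref{eq:second} and~\eqref{eq:count} give
\begin{equation}\label{eq:mean}
|\nu_n(J)-\nu_{n,m}(J)|\le CN^{-\theta/2}\big(|J|+N^{-1}\big)\qquad(m_n\le m\le n).
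\end{equation}
Summing this bound over the scales identifies the intensity.

\begin{lemma}\label{lem:dos}
The measures $\nu_n$ converge weakly to a probability measure $\nu$ with density at most $K$. For every interval $J\subset[-R,R]$ and all large $n$,
\[|\nu_n(J)-\nu(J)|\le C_R\,2^{-\theta n/2}\big(|J|+2^{-n}\big).\]
\end{lemma}
\begin{proof}
The block structure gives $\nu_{k,k-1}(J)=\nu_{k-1}(\zeta_kJ)$, where $\zeta_k=Z_k/Z_{k-1}=1+\oh(2^{-(1+c)k})$. By~\eqref{eq:wegner}, this differs from $\nu_{k-1}(J)$ by at most $C_R2^{-(1+c)k}$. If $12\theta k\ge1$, then $k-1\ge m_k$, so~\eqref{eq:mean} yields
\[|\nu_k(J)-\nu_{k-1}(J)|\le C_R\,2^{-\theta k/2}\big(|J|+2^{-k}\big).\]
Summing over $k>n$ shows that $\nu_n(J)$ converges at the stated rate. The $\nu_n$ have densities at most $K$, and they are tight because $\int\lambda^2\,\nu_n(d\lambda)=1$. Hence they converge weakly, and the limit $\nu$ has density at most $K$ and satisfies $\nu(J)=\lim_n\nu_n(J)$.
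\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $m=m_n$, and let $\tilde\mu_n$ be defined like $\mu_n$, with $H_{n,m}$ in place of $H_n$. It is a sum $\xi_1+\dots+\xi_M$ of $M=2^{n-m}\to\infty$ independent and identically distributed point processes. For a bounded interval $I$, the bound~\eqref{eq:mean}, Lemma~\ref{lem:dos} and the Lebesgue point property give
\begin{equation}\label{eq:intensity}
\ee\tilde\mu_n(I)=N\nu_{n,m}(E+I/N)=N\nu(E+I/N)+\oh(N^{-\theta/2})\longrightarrow\nu(E)|I|.
\end{equation}

Let $f\ge0$ be a step function vanishing outside a bounded interval $I$, and put $g=1-e^{-f}$. Any finitely many numbers $g_i\in[0,1]$ satisfy
\[0\le\prod_i(1-g_i)-1+\sum_ig_i\le\sum_{i<j}g_ig_j.\]
We apply this to the values of $g$ at the points of $\xi_1$. By~\eqref{eq:minami} for a block of size $N/M$,
\[0\le\ee e^{-\xi_1(f)}-1+\ee\xi_1(g)\le\ee\big[\xi_1(I)(\xi_1(I)-1)\big]\le(K|I|/M)^2.\]
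Since $g$ is a step function, \eqref{eq:intensity} implies
\[\ee e^{-\tilde\mu_n(f)}=\Big(1-\frac{\ee\tilde\mu_n(g)}M+\oh(M^{-2})\Big)^M\longrightarrow\exp\Big(-\nu(E)\int(1-e^{-f(u)})\,du\Big).\]
By~\eqref{eq:count}, $\mu_n(f)=\tilde\mu_n(f)$ with probability tending to one, so $\ee e^{-\mu_n(f)}$ has the same limit. As $\ee\mu_n(I)\le K|I|$, uniform approximation extends this to all continuous $f\ge0$ of compact support. The limit is the Laplace functional of the Poisson process of intensity $\nu(E)$, and convergence of these functionals is equivalent to convergence in distribution~\cite[Thm.~16.16]{Kallenberg}.
\end{proof}

\section{Proof of Eigenfunction Localization}\label{sec:loc}
\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We use the parameters~\eqref{eq:param} and take $w=\mu=\kappa=\theta$. Let $m=m_n$, and let $\mathcal E$ be the event of Theorem~\ref{thm:stab} for $A=H_{n,m}$ and $X=H_n-H_{n,m}$. Each $\phi_j$ is supported in one block of $\cP_m$, so
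\begin{equation}\label{eq:block}
\|\phi_j\|_1\le2^{m/2}\le\sqrt2\,N^{1/2-6\theta}.
\end{equation}
On $\mathcal E$, every eigenfunction of $H_n$ with $\lambda\in W$ therefore obeys
\[\|\psi_\lambda\|_1\le\sum_j|\langle\phi_j,\psi_\lambda\rangle|\,\|\phi_j\|_1\le2N^{3\theta}\cdot\sqrt2\,N^{1/2-6\theta}\le3N^{1/2-3\theta}.\]
On the other hand, the Cauchy-Schwarz inequality, \eqref{eq:avg} and~\eqref{eq:wegner} give
\[\ee\sum_{\lambda\in\sigma(H_n)\cap W}|\psi_\lambda(x)|\le\big(\ee\cN_{H_n}(W)\big)^{1/2}\big(\ee\langle\delta_x,1_W(H_n)\delta_x\rangle\big)^{1/2}\le2KN^{-1/2+\theta}.\]
Together, these bounds show that
\[\ee\Big[1_{\mathcal E}\sum_{y\in B_n}Q_n(x,y;W)\Big]=\ee\Big[1_{\mathcal E}\sum_{\lambda\in\sigma(H_n)\cap W}|\psi_\lambda(x)|\,\|\psi_\lambda\|_1\Big]\le6KN^{-2\theta}.\]
Markov's inequality and $\pp(\mathcal E^c)\le CN^{-\theta}$ now yield~\eqref{eq:loc}.
\end{proof}

This completes the proof of the main theorems. We have in fact bounded the sum over all $y\in B_n$. This is possible because the window contains so few eigenfunctions that a given site is unlikely to lie near any of them. The following supplement, which is not needed for Theorems~\ref{thm:poisson}--\ref{thm:RP}, locates each eigenfunction and allows wider windows.

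\begin{proposition}\label{prop:blocks}
Let $0<w<c/4$. There are $\epsilon,\kappa>0$ and $C<\infty$ such that the following hold for every $E\in\rr$, with $m=\lceil(1-\epsilon)n\rceil$ and $W=[E-N^{-1+w},E+N^{-1+w}]$.
\begin{enumerate}
\item With probability at least $1-CN^{-\kappa}$, for every $\lambda\in\sigma(H_n)\cap W$ there is a block $B\in\cP_m$ such that $\|1_{B^c}\psi_\lambda\|_2\le N^{-w-2\kappa}$.
\item The bound~\eqref{eq:loc} holds with $\mu=\kappa$ and with $m$ in place of $m_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\epsilon\in(0,1)$ and $\kappa\in(0,w)$ so small that $\gamma=(2+c)(1-\epsilon)-2$ exceeds $4w+8\kappa$. By~\eqref{eq:tail}, the matrices $A=H_{n,m}$ and $X=H_n-A$ satisfy the assumptions of Section~\ref{sec:stab} with this $\gamma$. Let $h=N^{-1-w-\kappa}$, and let $W'$ be the interval with center $E$ and length $2|W|$. Outside an event of probability $CN^{-\kappa}$,
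\[T\le N^{1+2\kappa}\le h^{-1},\qquad\omega\le N^{-1-2w-4\kappa},\]
and the eigenvalues of $A$ in $W'$ are at least $h$ apart. The first two claims follow from~\eqref{eq:T} and~\eqref{eq:omega}. For the third, cover $W'$ by $\oh(|W|/h)$ intervals of length $2h$, with consecutive ones overlapping by $h$. By~\eqref{eq:minami}, the probability that one of them contains two eigenvalues is $\oh(N^2|W|h)=\oh(N^{-\kappa})$.

Let $\lambda\in\sigma(H_n)\cap W$, let $a_j=\langle\phi_j,\psi_\lambda\rangle$, and let $e_i$ be an eigenvalue of $A$ closest to $\lambda$. The remaining eigenvalues in $W'$ are $h$-separated and at distance at least $h/2$ from $\lambda$. Those outside $W'$ satisfy $|e_j-\lambda|\ge|e_j-E|/2$. Hence
\[\sum_{j\ne i}\frac1{|e_j-\lambda|}\le Ch^{-1}\log N+2T\le C'h^{-1}\log N.\]
For large $N$, \eqref{eq:row} then gives $\sum_{j\ne i}|a_j|\le\frac12N^{-w-2\kappa}\|a\|_1$. Since $|a_i|\le1$, this forces $\|a\|_1\le2$, and so $\|\psi_\lambda-a_i\phi_i\|_2\le N^{-w-2\kappa}$. The first assertion follows, with $B$ the block supporting $\phi_i$.

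Let $\mathcal F$ be the event described in the first assertion. If $d(x,y)>m$, at least one of $x,y$ lies outside $B$. Thus, on $\mathcal F$ and for $\lambda\in\sigma(H_n)\cap W$,
\[\sum_{x,y:\,d(x,y)>m}|\psi_\lambda(x)\psi_\lambda(y)|\le2\|\psi_\lambda\|_1\|1_{B^c}\psi_\lambda\|_1\le2N^{1-w-2\kappa}.\]
The isometries of $(B_n,d)$ act transitively and preserve both $\mathcal F$ and the law of $H_n$. We may therefore average over $x$ to obtain
\[\ee\Big[1_{\mathcal F}\sum_{y\notin B_m(x)}Q_n(x,y;W)\Big]\le2N^{-w-2\kappa}\,\ee\cN_{H_n}(W)\le4KN^{-2\kappa}.\]
Markov's inequality gives the second assertion.
\end{proof}

\appendix
\section{Proofs for the Rosenzweig-Porter Model}\label{sec:RP}
\begin{proof}[Proof of Theorem~\ref{thm:RP}]
Take $A=V$ and $X=\sqrt t\,\Phi_{n,n}$. Since $\var\langle u,Xv\rangle\le2t/N$, Theorem~\ref{thm:stab} applies with $K=\|\varrho\|_\infty$, $\gamma=c$, and $\theta$ as in~\eqref{eq:param}. In particular, \eqref{eq:count} holds for the pair $H,V$. The rescaled eigenvalue process of $V$ is a sum of $M=N$ independent, identically distributed one-point processes. Its mean on a bounded interval $I$ is $N\int_{E+I/N}\varrho(u)\,du$, which tends to $\varrho(E)|I|$. With this in place of~\eqref{eq:intensity}, the proof of Theorem~\ref{thm:poisson} gives the first assertion.

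The eigenvectors of $V$ are the $\delta_x$, so~\eqref{eq:block} holds with $m=0$. The proof of Theorem~\ref{thm:loc} then gives the second assertion with $w=\mu=\kappa=\theta$.
\end{proof}

\end{document}
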